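# Two commutators: a short construction of the Goldman–Turaev bialgebra from operad modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navarro-Betancourt constructed a functor on marked operad modules that sends framed chord diagrams of genus $g$ to the graded Goldman–Turaev Lie bialgebra. It yields homomorphisms from Grothendieck–Teichmüller groups to Kashiwara–Vergne groups. We give a short proof of this theorem. Both the bracket and the cobracket are traces of a single commutator in the enveloping algebra of the two-strand Lie algebra. Functoriality is then immediate, and the Goldman–Turaev formulas follow from the Leibniz rule.

## 1. Introduction

### Previous results

Alekseev and Torossian [AT] embedded the group GRT in the Kashiwara–Vergne group KRV. Alekseev, Kawazumi, Kuno and Naef [AKKN] related KRV and its higher genus versions to automorphisms of the graded Goldman–Turaev bialgebra.

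Navarro-Betancourt [NB, Theorems 1.1–1.3] showed that this bialgebra is the value of a functor on Gonzalez's operad modules of chord diagrams [G]. To my knowledge his is the only proof of that theorem. It composes four functors:
$$\text{operad modules}\to\text{relative extensions}\to\text{relative cocycles}\to\text{quasi-derivations}\to\text{brackets and cobrackets}.$$
The two middle functors are inverses of equivalences of categories, one of which is proved by comparing projective resolutions. The last functor needs the Fox pairings and quasi-derivations of [MT, M], extended by a theory of exact ones. The evaluation on chord diagrams needs an explicit cocycle model of a braid Lie algebra.

Taniguchi [T], following Massuyeau [M], proved the related result that higher genus associators give Kashiwara–Vergne solutions. That proof also uses Fox pairings and quasi-derivations.

### What is new

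We keep the first arrow, which only unpacks the definition of the source category. We replace the other three by the formulas
$$\{a,b\}=T_1[a_1,b_2],\qquad \delta(a)=T_2[d(a'),(Sa'')_1].$$
Here $a_i$ is *any* lift of $a$ to strand $i$, the map $d$ doubles a strand, and $T_1,T_2$ are two traces. Independence of the lifts is the trace property, and it gives functoriality at once.

The proof uses no Fox calculus, cohomology, resolutions or equivalences of categories. Its algebraic inputs are the Poincaré–Birkhoff–Witt (PBW) theorem and two textbook facts on free Lie algebras. No lemma of [NB] is used. The construction also drops two hypotheses of [NB]: the one-strand Lie algebra $L$ need not be free, and the marking $\phi$ need not be invertible.

Sections 3–5 contain the proof. Section 6 checks that our functor is the one in [NB]. Theorems 1.4 and 1.5 of [NB] concern its intermediate categories, and are neither needed nor reproved here.

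### Credit for ideas

- That the Goldman bracket is a first-order commutator goes back to Turaev [Tu]. It is used in genus zero in [BDHLS], where the cobracket comes instead from a mirror operation on tangles.
- That two strands and their doubling see both operations appears in [M, NW, K, NB].
- Square-zero extensions of $A\otimes A$ appear in this subject in [ANR].
- Lemma 1 is a form of the $\mathfrak{gl}_N$ weight system, which replaces a chord by a transposition [BN].
- The unframed form of Lemma 3 is classical (Kohno; Bezrukavnikov; Nakamura–Takao–Ueno). We include a proof.

I have not found the commutator formula for $\delta$ in the literature.

## 2. The statement

The field $\mathbb K$ has characteristic zero. For an enveloping algebra $A$ we write $\Delta a=a'\otimes a''$, $S$ and $\varepsilon$ for the coproduct, antipode and counit. We put $|A|=A/[A,A]$ and $\overline{b\otimes c}=c\otimes b$. A Lie map and its extension to enveloping algebras have the same name.

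The general construction can be read with or without completions; for chord diagrams we complete by weight. In the completed reading, Lie algebras carry complete positive filtrations, maps are continuous, surjections are quotient maps, and ideals and spans are closed. Enveloping algebras and tensor products are then completed. PBW holds in the same form, by passing to associated gradeds, so the proofs are identical.

### 2.1 The target

An object of $\mathbf{GoTu}$ is a cocommutative Hopf algebra $A$ with linear maps $\{\,,\}:|A|\otimes|A|\to|A|$ and $\delta:|A|\to|A|\otimes|A|$. Morphisms are Hopf maps that intertwine both operations.

Let $\Sigma_{g,n+1}$ be the compact oriented surface of genus $g$ with $n+1$ boundary components, and let $f$ be a framing. We recall its graded Goldman–Turaev bialgebra $\mathcal C^f_{g,n+1}$ from [AKKN, §3], in the conventions of [NB, §5.1].

Let $J$ be a set with $n$ elements. The algebra $A$ is free on primitive *letters* $x^\alpha,y^\alpha$ ($1\le\alpha\le g$) of weight 1 and $z^j$ ($j\in J$) of weight 2. Put
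$$r(x^\alpha)=r(y^\alpha)=0,\qquad r(z^j)=\operatorname{rot}^f(\partial_j)+1,$$
where $\partial_j$ is the $j$th boundary loop. On pairs of letters, $\kappa$ vanishes except for
$$\kappa(x^\alpha,y^\alpha)=-\kappa(y^\alpha,x^\alpha)=1\otimes1,\qquad \kappa(z^j,z^j)=z^j\otimes1-1\otimes z^j .$$
For words $a,b$ define
$$\kappa(a,b)=\sum_{a=a^-va^+,\ b=b^-wb^+}(b^-\otimes a^-)\,\kappa(v,w)\,(a^+\otimes b^+)\ \in A\otimes A,\tag{1}$$
$$\mu(a)=\sum_{a=bwc}r(w)\,1\otimes bc\ +\sum_{a=bvcwe}(1\otimes b)\,\kappa(v,w)\,(c\otimes e)\ \in|A|\otimes A.\tag{2}$$
The sums run over all factorizations in which $v,w$ are letters and the other factors are words, possibly empty. Note that $\kappa(b,a)=-\overline{\kappa(a,b)}$.

The bracket of $\mathcal C^f_{g,n+1}$ is $|\mathrm{mult}\,\kappa(a,b)|$. Its cobracket is $\mu(a)-\overline{\mu(a)}$, with both terms projected to $|A|\otimes|A|$.

### 2.2 The source

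Fix $k\ge2$. We recall the category $\mathrm{OpR}^\Delta_f(k)$ of [NB, §4.1].

Start with a pointed operad $\mathcal P$ and a right module $\mathcal M$ in coalgebra-enriched categories. The pair receives a map from the operad of parenthesized permutations, so parenthesized permutations name objects. A primitive endomorphism $\tau$ of the object $1$ of $\mathcal P(1)$ is marked, and it vanishes when the strand is deleted.

Let $\mathfrak u_m$ be the Lie algebra of primitive endomorphisms of the object $1(2(\cdots m))$ of $\mathcal M(m)$. Operadic composition gives Lie maps $s_i$, deleting strand $i$, and $d_k:\mathfrak u_k\to\mathfrak u_{k+1}$, doubling the last strand. It also gives elements $\tau_i$, by placing $\tau$ on strand $i$. The operad axioms give $s_kd_k=s_{k+1}d_k=\mathrm{id}$ and $s_ks_k=s_ks_{k+1}$. Put
$$K=\ker(s_k:\mathfrak u_k\to\mathfrak u_{k-1}),\qquad L=K/\langle\tau_k\rangle,$$
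$$\mathfrak h=\ker(s_ks_{k+1}:\mathfrak u_{k+1}\to\mathfrak u_{k-1})/\langle\tau_k,\tau_{k+1}\rangle,\qquad p=(s_{k+1},s_k):\mathfrak h\to L\oplus L,$$
$$\mathfrak m=\ker p,\qquad \mathfrak e=\mathfrak h/[\mathfrak m,\mathfrak m],\qquad M=\mathfrak m/[\mathfrak m,\mathfrak m].$$

An object of $\mathrm{OpR}^\Delta_f(k)$ is such a triple $(\mathcal P,\mathcal M,\tau)$, with $L$ free and $p$ onto, together with:

- a Lie section $\gamma:L\to K$;
- an isomorphism of $L\oplus L$-modules $\phi:M\to UL$.

The module condition means
$$\phi([e,m])=v\,\phi(m)-\phi(m)\,w\qquad\text{for }m\in M,\ e\in\mathfrak e,\ p(e)=(v,w).\tag{3}$$
Morphisms are maps of pairs that preserve the parenthesizations, $\tau$, $\gamma$ and $\phi$.

Surjectivity of $p$ is implicit in [NB], where a section of $p$ defines the action on $M$. We write this action as $[e,m]$, so that it is a left action.

### 2.3 Chord diagrams

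Let $V$ be the span of the $x^\alpha,y^\alpha$, with the standard symplectic form, so $\langle x^\alpha,y^\beta\rangle=\delta_{\alpha\beta}$. For a finite set $P$, let $\mathfrak p(P)$ be the graded Lie algebra with the following generators, where $i,j\in P$:

- $\xi_i$ of weight 1, linear in $\xi\in V$;
- $t_{ij}=t_{ji}$ of weight 2.

The relations say that each $t_{ii}$ is central and that, for distinct $i,j,h,l$,
$$[\xi_i,\eta_j]=\langle\xi,\eta\rangle t_{ij},\tag{R1}$$
$$t_{ij}\text{ commutes with }\ \xi_h,\quad \xi_i+\xi_j,\quad t_{hl},\quad t_{ih}+t_{jh}.\tag{R2}$$

The framed Drinfeld–Kohno algebra $\mathfrak t^f(P)$ is $\mathfrak p(P)$ for $V=0$. Its genus $g$ version $\mathfrak t^f_g(P)$ is the quotient of $\mathfrak p(P)$ by the elements
$$R_i=\sum_\alpha[x_i^\alpha,y_i^\alpha]+\sum_{j\ne i}t_{ij}-2(g-1)t_{ii}.$$

The operad $\mathbf{PaCD}^f$ and its module $\mathbf{PaCD}^f_g$ have parenthesized permutations as objects. Their morphism spaces are the completed enveloping algebras of these Lie algebras. Substituting an ordered set $Q$ for strand $i$ acts by
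$$\xi_i\mapsto\sum_{q\in Q}\xi_q,\qquad t_{ij}\mapsto\sum_{q\in Q}t_{qj},\qquad t_{ii}\mapsto\sum_{q\le q'}t_{qq'}.$$
The element $\tau$ is the generator of $\mathfrak t^f$ in arity one.

The coefficient of $t_{ii}$ in $R_i$ is forced by compatibility with substitution. It agrees with [T], whose $t_{ii}$ is twice ours. It is printed with the opposite sign in [NB].

We treat two cases together.

- **Planar case:** $\mathcal P=\mathcal M=\mathbf{PaCD}^f$, with $g=0$, $n\ge1$ and $k=n+1$. The first $k-1$ strands are labelled by $J$.
- **Closed case:** $\mathcal P=\mathbf{PaCD}^f$ and $\mathcal M=\mathbf{PaCD}^f_g$, with $g,n\ge0$ and $k=n+2$. The first $k-1$ strands are labelled by $\{\infty\}\sqcup J$.

Strands $k$ and $k+1$ are renamed $1$ and $2$. We put $t=t_{12}$ and $z^j_i=t_{ji}$. Thus every letter $w$ has copies $w_1$ and $w_2$.

**Theorem** ([NB, Theorems 1.1–1.3]).

**(a)** For every $k\ge2$, formulas (7) below define a functor $\Lambda_k:\mathrm{OpR}^\Delta_f(k)\to\mathbf{GoTu}$ with underlying Hopf algebra $UL$.

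**(b)** In both cases above, $L$ is free on the elements $w_1$, which we identify with the letters $w$. The map $p$ is onto, and there is a unique module isomorphism $\phi:M\to UL$ with $\phi(t)=1$. Hence each framing $f$ gives an object $\mathcal N^f$ of $\mathrm{OpR}^\Delta_f(k)$, with $\gamma(w)=w_1+r(w)t_{11}$ on letters.

**(c)** Under this identification, $\Lambda_k(\mathcal N^f)=\mathcal C^f_{g,n+1}$.

**(d)** Let $\mathrm{GRT}^{g,f}_1$ be the group of automorphisms of $(\mathcal P,\mathcal M)$ that fix the objects and $\tau$ and commute with $\gamma$. Its action on $L$ defines a homomorphism
$$\mathrm{GRT}^{g,f}_1\to\mathrm{Aut}(\mathcal C^f_{g,n+1})=\overline{\mathrm{KRV}}{}^f_{g,n+1},$$
which is non-trivial for $g\ge1$.

## 3. The functor: proof of (a)

Put $A=UL$, and let $d:L\to\mathfrak e$ be induced by $d_k\gamma$. We use only the following data, which depend functorially on the object:

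- an exact sequence of Lie algebras $0\to M\to\mathfrak e\xrightarrow{p}L\oplus L\to0$ with $M$ abelian;
- a Lie map $d:L\to\mathfrak e$ with $pd(w)=(w,w)$;
- a linear map $\phi:M\to A$ satisfying (3).

On enveloping algebras we get $p:U\mathfrak e\to A\otimes A$ and $d:A\to U\mathfrak e$, with $pd=\Delta$. Let $I\subset U\mathfrak e$ be the kernel of $p$. For $c\in A$ put $\psi(c)=Sc'\otimes c''$.

**Lemma 1.** There is a unique linear map $\Phi:I\to A\otimes A$ with $\Phi|_M=\psi\phi$ and
$$\Phi(u\,\omega\,\tilde u)=\overline{p(u)}\;\Phi(\omega)\;p(\tilde u)\qquad(u,\tilde u\in U\mathfrak e,\ \omega\in I).\tag{4}$$

*Proof.* By PBW, $U\mathfrak e\cong(A\otimes A)\otimes\operatorname{Sym}M$ as a right $\operatorname{Sym}M$-module, with $p$ the projection to symmetric degree zero. So $I=U\mathfrak e\cdot M$, which gives uniqueness. Moreover $I/IM\cong(A\otimes A)\otimes M$ via $um\mapsto p(u)\otimes m$. We may therefore define
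$$\Phi(um)=\overline{p(u)}\,\psi\phi(m).$$
This satisfies (4) for left multiplication.

For $v,w\in L$, the definition of $\psi$ gives
$$\psi(vc)=(1\otimes v)\psi(c)-\psi(c)(v\otimes1),\qquad \psi(cw)=\psi(c)(1\otimes w)-(w\otimes1)\psi(c).$$
By (3) it follows that $\Phi[e,m]=\overline{p(e)}\,\Phi(m)-\Phi(m)\,p(e)$ for $e\in\mathfrak e$. Hence
$$\Phi(ume)=\Phi(uem)-\Phi(u[e,m])=\Phi(um)\,p(e),$$
which gives (4) for right multiplication. ∎

Define two traces on $I$:
$$T_1(\omega)=|\mathrm{mult}\,\Phi(\omega)|\in|A|,\qquad T_2(\omega)=(|\cdot|\otimes|\cdot|)\,\Phi(\omega)\in|A|\otimes|A|.$$
Suppose $p(u)=a\otimes b$ and $\Phi(\omega)=c\otimes e$. Then $\Phi(u\omega)=bc\otimes ae$ and $\Phi(\omega u)=ca\otimes eb$, and $|bcae|=|caeb|$. By linearity, $T_1$ kills every $[u,\omega]$. By (4), $T_2$ kills $[u,\omega]$ whenever $\overline{p(u)}=p(u)$. Since $pd=\Delta$ is cocommutative, we obtain
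$$T_1[U\mathfrak e,I]=0,\qquad T_2[d(A),I]=0.\tag{5}$$

Choose linear maps $a\mapsto a_1$ and $a\mapsto a_2$ from $A$ to $U\mathfrak e$ with $p(a_1)=a\otimes1$ and $p(a_2)=1\otimes a$. Then $[a_1,b_2]\in I$. The antipode axiom gives
$$p\big(d(a')(Sa'')_1\big)=p\big((Sa'')_1d(a')\big)=1\otimes a.\tag{6}$$
So we can define
$$\boxed{\ \{a,b\}=T_1[a_1,b_2],\qquad\delta(a)=T_2[d(a'),(Sa'')_1].\ }\tag{7}$$
The Sweedler sum is taken inside $T_2$. Two choices of a lift differ by an element of $I$. By (5), **neither operation depends on the lifts**.

**Lemma 2.** Both operations descend to $|A|$.

*Proof.* Use $a_1b_1$ as the lift of $ab\otimes1$. By (5),
$$\{ab,c\}=T_1\big(a_1[b_1,c_2]+[a_1,c_2]b_1\big)=T_1\big(a_1[b_1,c_2]+b_1[a_1,c_2]\big).$$
This is symmetric in $a$ and $b$. The second argument is treated in the same way.

It suffices to prove $\delta(ab)=\delta(ba)$ for group-like $a,b$, provided we allow extension of scalars. Indeed, a product $w^1\cdots w^l$ of elements of $L$ is the coefficient of $\lambda_1\cdots\lambda_l$ in $\prod_i(1+\lambda_iw^i)$. This element is group-like over $\mathbb K[\lambda_1,\dots,\lambda_l]/(\lambda_1^2,\dots,\lambda_l^2)$. We use separate variables for $a$ and $b$.

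For group-like $a,b$ put $X=d(a)$, $Y=d(b)$, $x=(a^{-1})_1$ and $y=(b^{-1})_1$. Then $\delta(ab)=T_2[XY,yx]$. The following sum telescopes:
$$[XY,yx]=X[Yy,x]+Xx[Y,y]+[Xx,y]Y+y[X,x]Y.$$
All four commutators on the right lie in $I$, because $p(Xx)=p(xX)=1\otimes a$ and $p(Yy)=p(yY)=1\otimes b$. By (5) we may move the final $Y$ to the front in the last two terms:
$$\delta(ab)=T_2\big(X[Yy,x]+Xx[Y,y]+Y[Xx,y]+Yy[X,x]\big).$$
This is symmetric under $(X,x)\leftrightarrow(Y,y)$. ∎

A morphism of the data commutes with $p$, $d$ and $\phi$. By (4) it then commutes with $\Phi$, and so with $T_1$ and $T_2$. It also takes lifts to lifts. Hence it intertwines the operations (7). This proves (a).

## 4. The chord diagram objects: proof of (b)

The Lie algebras in this section are graded with finite-dimensional pieces. We may therefore argue before completing. We use two standard facts [B, Ch. II, §§2–3].

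- A free Lie algebra of rank different from 1 has zero centre.
- *Lazard elimination.* In the free Lie algebra on $W\sqcup\{t\}$, the ideal generated by $t$ is free on the elements $\operatorname{ad}w^1\cdots\operatorname{ad}w^l(t)$, with $l\ge0$ and $w^i\in W$.

**Lemma 3.** Let $\mathfrak t=\mathfrak t^f$ and $\infty\notin P$, or let $\mathfrak t=\mathfrak t^f_g$ and $\infty\in P$. The kernel of the deletion map
$$\mathfrak t(P\sqcup\{*\})/\langle t_{**}\rangle\to\mathfrak t(P)$$
is free on $x^\alpha_*$, $y^\alpha_*$ and the $t_{j*}$ with $j\in P\setminus\{\infty\}$. The same holds if one $t_{ii}$, $i\in P$, is set to zero on both sides.

*Proof.* Let $F$ be the free Lie algebra on $V$ and symbols $z^j$, $j\in P$. Let the generators of $\mathfrak p(P)$ act on $F$ by the following derivations, where $i\ne j$ and $\eta\in V$:
$$\xi_i:\ \eta\mapsto\langle\xi,\eta\rangle z^i,\quad z^i\mapsto[z^i,\xi];\qquad\quad t_{ij}:\ z^i\mapsto[z^i,z^j],\quad z^j\mapsto[z^j,z^i].\tag{8}$$
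Generators not shown are sent to zero, and $t_{ii}$ acts by zero.

*Relation (R1).* Both sides kill all generators other than $z^i,z^j$. Both send $z^i$ to $\langle\xi,\eta\rangle[z^i,z^j]$ and $z^j$ to $\langle\xi,\eta\rangle[z^j,z^i]$.

*Relation (R2).* Let $F'$ be the subalgebra generated by $V$, $z^i+z^j$ and the other $z$'s. Let $F''$ be generated by $z^i,z^j$. Then $t_{ij}$ kills $F'$ and preserves $F''$.

Let $D$ be one of the four derivations listed in (R2), and put $c=0,\xi,0,z^h$ respectively. By (8), $D+\operatorname{ad}c$ preserves $F'$ and kills $F''$. So it commutes with $t_{ij}$. So does $\operatorname{ad}c$, because $c\in F'$.

Thus $\mathfrak p(P)$ acts on $F$. If we read $\eta=\eta_*$ and $z^j=t_{j*}$, the relations (R1) and (R2) that involve $*$ say exactly that the adjoint action is (8). Hence
$$\mathfrak p(P\sqcup\{*\})/\langle t_{**}\rangle=F\rtimes\mathfrak p(P).$$
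This proves the lemma for $\mathfrak t^f$.

For $\mathfrak t^f_g$ we must also divide by
$$\Omega=\sum_\alpha[x^\alpha,y^\alpha]+\sum_{j\in P}z^j\qquad\text{and}\qquad R_i+z^i\quad(i\in P),$$
where $R_i\in\mathfrak p(P)$. We use the identity $\xi=\sum_\alpha(\langle\xi,y^\alpha\rangle x^\alpha-\langle\xi,x^\alpha\rangle y^\alpha)$. It gives $\xi_i\Omega=[\xi,z^i]+[z^i,\xi]=0$, and clearly $t_{ij}\Omega=0$. So $\mathfrak p(P)$ acts on $\bar F=F/\langle\Omega\rangle$. This Lie algebra is free on $V$ and the $z^j$ with any one $z^j$ omitted.

The kernel in the lemma is the image of $\bar F$ in $(\bar F\rtimes\mathfrak p(P))/N$, where $N$ is the ideal generated by the $R_i+z^i$. It remains to show that $N\cap\bar F=0$.

By (8) and the same identity,
$$[R_i,\eta]=-[z^i,\eta],\qquad [R_i,z^j]=-[z^i,z^j]\quad(j\ne i).$$
So $R_i+z^i$ centralizes $\bar F$. The centralizer of an ideal is an ideal. Hence $N\cap\bar F$ lies in the centre of $\bar F$, and it vanishes unless $\bar F$ has rank 1.

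Rank 1 means $g=0$ and $P=\{i,j\}$. Then $\bar F$ lies in the lowest weight, 2, where $N$ is spanned by $R_i+z^i$ and $R_j+z^j$. Their components $t_{ij}+2t_{ii}$ and $t_{ij}+2t_{jj}$ in $\mathfrak p(P)$ are linearly independent. So again $N\cap\bar F=0$.

Every step remains valid when one $t_{ii}$ is set to zero. ∎

Lemma 3 with $*=1$ shows that $L$ is free on the letters. For each letter, $p(w_1)=(w,0)$ and $p(w_2)=(0,w)$. So $p$ is onto.

Now apply Lemma 3 with $*=2$ and $t_{11}=0$. It shows that the kernel of the first component of $p:\mathfrak h\to L\oplus L$ is free on the $w_2$ and $t$. On this kernel, the second component of $p$ sends $w_2\mapsto w$ and $t\mapsto0$. So $\mathfrak m$ is the ideal generated by $t$ in this free Lie algebra.

From now on let $a\mapsto a_1$ and $a\mapsto a_2$ be the algebra maps $A\to U\mathfrak e$ that extend $w\mapsto w_1$ and $w\mapsto w_2$. By Lazard elimination, $M$ has the basis $a_2\cdot t$, where $a$ runs over words and the dot is the adjoint action. Define a linear isomorphism
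$$\phi:M\to A,\qquad\phi(a_2\cdot t)=Sa.$$

The two copies of $L$ commute on $M$, and $[w_1+w_2,t]=0$ by (R2). Therefore
$$w_1\cdot(a_2\cdot t)=-(aw)_2\cdot t,\qquad w_2\cdot(a_2\cdot t)=(wa)_2\cdot t.$$
The map $\phi$ sends these to $w\,Sa$ and $-(Sa)\,w$. This is (3). Since $t$ generates $M$, the map $\phi$ is unique. This proves (b).

## 5. Evaluation: proof of (c) and (d)

### The bracket

We have $\Phi(t)=1\otimes1$. By (R1) and (R2), the commutators $[v_1,w_2]$ of letters vanish except for
$$[x^\alpha_1,y^\alpha_2]=t,\qquad[y^\alpha_1,x^\alpha_2]=-t,\qquad[z^j_1,z^j_2]=[z^j_2,t].$$
By (4), $\Phi[z^j_2,t]=z^j\otimes1-1\otimes z^j$. So $\Phi[v_1,w_2]=\kappa(v,w)$ for all letters.

For words, the Leibniz rule gives $[a_1,b_2]=\sum a_1^-b_2^-[v_1,w_2]b_2^+a_1^+$, summed as in (1). Applying (4), we get
$$\Phi[a_1,b_2]=\kappa(a,b).\tag{9}$$
So $\{\,,\}$ is the graded Goldman bracket.

### The cobracket

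Let $w$ be a letter and $a$ a word. In (2), separate the terms that use the first letter, or those that use the last letter. This gives two recursions in $|A|\otimes A$:
$$\mu(wa)=(1\otimes w)\mu(a)+\kappa(w,a)+r(w)\,1\otimes a,\tag{10}$$
$$\mu(aw)=\mu(a)(1\otimes w)+\kappa(a,w)+r(w)\,1\otimes a.\tag{11}$$
Together with $\mu(1)=0$, either one determines $\mu$.

By (6), the elements
$$B(a)=d(a')(Sa'')_1-a_2,\qquad C(a)=(Sa'')_1d(a')-a_2$$
lie in $I$. They vanish for $a=1$, and $\delta(a)=T_2B(a)-T_2C(a)$.

Doubling sends $t_{11}$ to $t_{11}+t_{22}+t$. So in $\mathfrak e$ we have $d(w)=w_1+w_2+r(w)t$. Since $w$ is primitive, it follows that
$$B(wa)=d(w)B(a)-B(a)w_1+[w_1,a_2]+r(w)\,t\,a_2,$$
$$C(aw)=C(a)d(w)-w_1C(a)-[w_1,a_2]+r(w)\,a_2\,t.$$
Put $\beta=\Phi B$ and $\chi=\overline{\Phi C}$. By (4) and (9),
$$\beta(wa)=[w\otimes1,\beta(a)]+(1\otimes w)\beta(a)+\kappa(w,a)+r(w)\,1\otimes a,$$
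$$\chi(aw)=[\chi(a),w\otimes1]+\chi(a)(1\otimes w)+\kappa(a,w)+r(w)\,1\otimes a.$$

The two commutators vanish in $|A|\otimes A$, and what remains is (10) and (11). So $\beta$ and $\chi$ both project to $\mu$. Hence $\delta=\mu-\bar\mu$ in $|A|\otimes|A|$. This proves (c).

### The homomorphism

An element $G$ of $\mathrm{GRT}^{g,f}_1$ fixes $t=d_k\tau_k-\tau_k-\tau_{k+1}$. Since $t$ generates the module $M$ and $\phi(t)=1$, we get $\phi G=G\phi$. So $G$ is an automorphism of $\mathcal N^f$, and (a) and (c) give the homomorphism.

The group $\mathrm{Sp}(V)$ acts on $\mathbf{PaCD}^f_g$ through the $\xi_i$ and fixes every $t_{ij}$. It commutes with $\gamma$, because $r$ vanishes on $V$. It acts faithfully on $L$, so the homomorphism is non-trivial for $g\ge1$. This proves (d) and completes the proof of the theorem. ∎

## 6. Agreement with the functor of [NB]

This section is not used above. It shows that (7) gives the functor of [NB] on every object.

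Since $L$ is free, we may choose the lifts $a\mapsto a_1$ and $a\mapsto a_2$ to be Hopf maps. The construction in [NB] takes a Fox pairing $\rho$ and a quasi-derivation $q$. These are maps satisfying
$$\rho(ab,c)=a\rho(b,c)+\rho(a,c)\varepsilon(b),\qquad\rho(a,bc)=\rho(a,b)c+\varepsilon(b)\rho(a,c),$$
$$q(ab)=q(a)b+aq(b)+\rho(a,b).$$
They are chosen to represent the extension, so that $\rho(v,w)=\phi[v_1,w_2]$ and $q(w)=\phi(d(w)-w_1-w_2)$ for $v,w\in L$. For group-like $a,b$, the bracket and cobracket of [NB] are then the images in $|A|$ and $|A|\otimes|A|$ of
$$(b\otimes1)\,\psi(\rho(a,b))\,(a\otimes1)\qquad\text{and}\qquad(a\otimes1)\,\psi(q(a))+\psi(q(a^{-1}))\,(1\otimes a).\tag{12}$$

Put $\theta=(\varepsilon\otimes\mathrm{id})\Phi$, which extends $\phi$. By (4) and the Leibniz rule, the maps
$$\rho(a,b)=\theta[a_1,b_2],\qquad q(a)=\theta\big(d(a)-(a')_2(a'')_1\big)$$
have all the properties listed.

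Take $a,b$ group-like, as in Lemma 2. Taking logarithms of group-like elements that $p$ sends to $1$, we find $m,m_+,m_-\in M$, after extension of scalars, with
$$a_1b_2=b_2e^{m}a_1,\qquad d(a)=a_2e^{m_+}a_1=a_1e^{-m_-}a_2.$$
Since $\Phi(M^2)=0$, we have $\rho(a,b)=\phi(m)$ and $q(a^{\pm1})=\phi(m_\pm)$. Finally,
$$[a_1,b_2]=b_2(e^m-1)a_1,\qquad[d(a),a_1^{-1}]=a_2(e^{m_+}-1)-(e^{-m_-}-1)a_2.$$
By (4), $\Phi$ sends these two commutators to the two expressions (12). On morphisms, both functors take the induced map of $UL$. So they agree.
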